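\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\umdim}{\overline{\rm mdim}_{\rm M}}
\newcommand{\lmdim}{\underline{\rm mdim}_{\rm M}}

\begin{document}

\title[Amenable metric mean dimension without tilings]{The variational
principles for amenable metric mean dimension without tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the $L^1$, $L^p$ and $L^\infty$
variational principles of Chen, Dou and Zheng, which express the metric
mean dimension of an action of a countably infinite amenable group through
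rate distortion functions. All three follow from one inequality. Its proof
replaces tiling theory by a single random choice of translates of a finite
set, and it uses neither an ergodic theorem nor optimal transport.
\end{abstract}

\maketitle

\section{Introduction}

The topological entropy of a dynamical system is the supremum of the
entropies of its invariant measures. When the entropy is infinite, finer
invariants are needed. Gromov \cite{Gr} introduced mean dimension, and
Lindenstrauss and Weiss \cite{LW} introduced metric mean dimension, which
records how fast the entropy at scale $\e$ grows as $\e\to0$.

Building on work of Kawabata and Dembo \cite{KD}, Lindenstrauss and
Tsukamoto \cite{LT} showed that the measure-theoretic counterpart of metric
mean dimension is the rate distortion function. Chen, Dou and Zheng
\cite{CDZ} extended their results from $\mathbb Z$ to every countably
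infinite amenable group $G$ acting on a compact metric space $(\X,d)$. The
formulas take the form
\[
 \umdim(\X,G,d)=\limsup_{\e\to0}
 \frac{\sup_{\mu\in M(\X,G)}R_\mu(\e)}{|\log\e|},
\]
and likewise with lower limits. They hold for the $L^\infty$ rate
distortion function without further hypotheses. For the $L^1$ and $L^p$
functions they hold when $(\X,d)$ has \emph{tame growth of covering
numbers}, which means that
\begin{equation}\label{tame}
 \lim_{\e\to0}\e^\delta\log\#(\X,d,\e)=0\qquad\text{for all }\delta>0.
\end{equation}

The hard part is to find an invariant measure with large rate distortion
function. In \cite{CDZ} this uses the exact tilings of \cite{DHZ}, the
pointwise ergodic theorem \cite{L} to distribute the tiles evenly,
quasi-tilings \cite{OW} to change the F{\o}lner sequence, and optimal
couplings. The construction is carried out once for $L^1$ and again for
$L^\infty$. Other approaches go through further entropy notions. For
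$\mathbb Z$, Velozo and Velozo \cite{VV} use Katok's entropy, and Gutman
and \'Spiewak \cite{GS} derive a related formula from the local variational
principle for open covers. The amenable form of that principle \cite{HYZ}
is itself a substantial theorem. Yang and Zhou \cite{YZ} prove variants of
the formulas along tempered F{\o}lner sequences by comparing several
entropies at scale $\e$.

In this paper we prove the three principles of \cite{CDZ}, for arbitrary
F{\o}lner sequences, with none of these tools. We use only Jensen's
inequality and basic measure theory, including weak$^*$ convergence.
There are two simplifications. First, we bound mutual information from
below by the integral of a semicontinuous function $\ell_q$ on $\X$.
Averaging measures and passing to the limit then need no couplings.
Second, we do not try to fill a large set with translates of a given set
$F$. We place translates independently with small density $t$, and
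estimate the uncovered part by the largest possible asymptotic rate $s$.
If $\lambda$ is the rate of our measure, this gives
\[
 s\le t\lambda+e^{-t}s,
\]
and $t\to0$ yields $\lambda\ge s$.

Several ingredients have earlier sources. The invariant measure is obtained
by Misiurewicz's averaging \cite{Mis}, as in \cite{LT,CDZ}. The functions
$\ell_q$ come from the Lagrangian form of the rate distortion problem
\cite{Bl,Cs}, and duality of this kind appears in dimension theory in
\cite{KD,LT2}. Lemma \ref{lem-Phi}(2) is an exponential form of a Fano-type
estimate in \cite{LT}, which is also the source of our use of
\eqref{tame}. Random translates occur in Lindenstrauss's covering lemma
\cite{L}, and partial filling is the step that is iterated in Gromov's
proof of the Ornstein--Weiss lemma \cite{Gr,Kr}. The closest precedent for
our second step is the proof of the fiber formula for relative mean
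dimension by Qu, Liang and Zhang \cite[Section 4.2]{QLZ}. They also cover a
fixed proportion of a large set, estimate the rest by the limiting rate,
and cancel. Their argument uses greedy selection along a tempered sequence,
quasi-tilings and the Ornstein--Weiss lemma. Here independent selection
produces the averaged measure exactly, and an extremal choice of $s$ makes
these tools unnecessary.

Section 2 contains the two facts about amenable groups that we need.
Section 3 gives the definitions and two standard properties of mutual
information. In Section 4 we prove the key inequality
(Proposition \ref{prop-key}) and the $L^1$ principle. In Section 5 we read
off the $L^\infty$ and $L^p$ principles.

\section{Amenable groups and a random covering lemma}

Let $G$ be a countably infinite amenable group and $F(G)$ the family of its
nonempty finite subsets. Amenability means that there is a \emph{F{\o}lner
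sequence}, that is, a sequence $\{F_n\}$ in $F(G)$ with
$|gF_n\triangle F_n|/|F_n|\to0$ for each $g\in G$. Enumerate
$G=\{g_1,g_2,\dots\}$ and measure the boundary of a finite set $E$ by
\[
 b(E)=\sum_{j\ge1}2^{-j}\,|g_jE\triangle E|.
\]
Then $\{F_n\}$ is a F{\o}lner sequence if and only if $b(F_n)/|F_n|\to0$.
We have $b(Eh)=b(E)$, and both $b(E\cup E')$ and $b(E\setminus E')$ are at
most $b(E)+b(E')$. Hence, for finite sets $E,F,C$,
\begin{equation}\label{boundary}
 b(E\setminus FC)\le b(E)+|C|\,b(F).
\end{equation}

\begin{lemma}\label{lem-random}
Let $\{E_n\}$ be a F{\o}lner sequence, $F\in F(G)$ and $0<t<1$. Form a
random set $C_n\subset E_n$ by keeping each element independently with
probability $t/|F|$, and put $D_n=E_n\setminus FC_n$. Then, as
$n\to\infty$,
\[
 \frac{\E|D_n|}{|E_n|}\le e^{-t}+o(1),\qquad
 \frac{\E\,b(D_n)}{|E_n|}\le t\,\frac{b(F)}{|F|}+o(1).
\]
\end{lemma}

\begin{proof}
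An element $g\in E_n$ lies in $D_n$ exactly when $C_n$ misses $F^{-1}g$. If
$F^{-1}g\subset E_n$, this has probability $(1-t/|F|)^{|F|}\le e^{-t}$. The
number of other $g\in E_n$ is at most
$\sum_{a\in F}|E_n\setminus aE_n|=o(|E_n|)$. The second bound follows from
\eqref{boundary} and $\E|C_n|=t|E_n|/|F|$.
\end{proof}

The next lemma unpacks the upper limit of $\Phi(E)/|E|$ as $E$ becomes
invariant. It needs no subadditivity.

\begin{lemma}\label{lem-limsup}
Suppose that $0\le\Phi(E)\le L|E|$ for all finite $E\subset G$. There is a
number $s\in[0,L]$ with the following properties.
\begin{enumerate}
\item Some F{\o}lner sequence $\{E_n\}$ satisfies $\Phi(E_n)/|E_n|\to s$.
\item For each $\eta>0$ there is $M\ge0$ such that
$\Phi(D)\le(s+\eta)|D|+Mb(D)$ for all finite $D\subset G$. In particular,
$\limsup_n\Phi(F_n)/|F_n|\le s$ for every F{\o}lner sequence $\{F_n\}$.
\end{enumerate}
\end{lemma}

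\begin{proof}
Put $s(\delta)=\sup\{\Phi(E)/|E|:E\in F(G),\ b(E)\le\delta|E|\}$. This
decreases to a limit $s$ as $\delta\downarrow0$. For (1), take $E_n$ that
attains the supremum $s(1/n)$ to within $1/n$. For (2), choose $\delta$
with $s(\delta)\le s+\eta$ and put $M=L/\delta$. If $b(D)\le\delta|D|$,
then $\Phi(D)\le(s+\eta)|D|$. Otherwise $\Phi(D)\le L|D|\le Mb(D)$.
\end{proof}

\section{Mean dimension, mutual information and rate distortion}

\subsection{Metric mean dimension}
Let $G$ act continuously on a nonempty compact metric space $(\X,d)$, and
let $M(\X,G)$ be the set of invariant Borel probability measures. Write
$\#(\X,d,\e)$ for the least number of open sets of diameter less than $\e$
that cover $\X$. With $d_F(x,x')=\max_{g\in F}d(gx,gx')$, set
\[
 S(\e)=S(\X,G,d,\e)=\lim_{n\to\infty}\frac{\log\#(\X,d_{F_n},\e)}{|F_n|},
\]
where $\{F_n\}$ is a F{\o}lner sequence. The limit exists and is the same
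for all such sequences; Remark \ref{rem-OW} reproves this. The upper and
lower \emph{metric mean dimensions} are
\[
 \umdim(\X,G,d)=\limsup_{\e\to0}\frac{S(\e)}{|\log\e|},\qquad
 \lmdim(\X,G,d)=\liminf_{\e\to0}\frac{S(\e)}{|\log\e|}.
\]

\subsection{Mutual information}
Let $X$ and $Y$ be random variables with laws $\mu$ and $q$ and joint law
$\pi$. Their \emph{mutual information} is
\begin{equation}\label{def-I}
 I(X;Y)=\sup_{\mathcal P,\mathcal Q}\sum_{P\in\mathcal P,\,Q\in\mathcal Q}
 \pi(P\times Q)\log\frac{\pi(P\times Q)}{\mu(P)q(Q)}.
\end{equation}
Here $\mathcal P$ and $\mathcal Q$ are finite measurable partitions of the
two target spaces, and terms with $\pi(P\times Q)=0$ are omitted. Part (2)
below is the Donsker--Varadhan inequality \cite{DV}.

\begin{lemma}\label{lem-I}\
\begin{enumerate}
\item If $Y$ takes at most $m$ values, then $I(X;Y)\le\log m$.
\item If $w$ is bounded and jointly measurable, then
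\[
 \E\,w(X,Y)\le I(X;Y)+\log\int e^w\,d(\mu\times q).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\pi(P\times Q)\le\mu(P)$, each sum in \eqref{def-I} is at most
$-\sum_Qq(Q)\log q(Q)\le\log m$.

(2) If $w$ takes a constant value $w_{PQ}$ on each cell $P\times Q$ of a
finite product partition, Jensen's inequality gives
\[
 \sum_{P,Q}\pi(P\times Q)\log\frac{e^{w_{PQ}}\mu(P)q(Q)}{\pi(P\times Q)}
 \le\log\int e^w\,d(\mu\times q),
\]
which implies the claim. A general $w$ is a limit in
$L^1(\pi+\mu\times q)$ of uniformly bounded functions of this kind, and
both sides of the claim pass to the limit.
\end{proof}

\subsection{Rate distortion functions}
For a finite set $F\subset G$, $x\in\X$ and $y=(y_g)_{g\in F}\in\X^F$, count
the errors at scale $r>0$ by
\[
 \err^r_F(x,y)=\#\{g\in F:d(gx,y_g)\ge r\}.
\]
Let $\mu\in M(\X,G)$ and $F\in F(G)$. Consider all pairs of random
variables $(X,Y)$ such that $X$ has law $\mu$ and $Y$ takes values in
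$\X^F$. For $1\le p<\infty$ and $\e,\alpha>0$, define
\begin{align*}
 R_{\mu,p}(\e,F)&=\inf\Big\{I(X;Y):
   \E\sum_{g\in F}d(gX,Y_g)^p<\e^p|F|\Big\},\\
 R_{\mu,\infty}(\e,\alpha,F)&=\inf\big\{I(X;Y):
   \E\err^\e_F(X,Y)<\alpha|F|\big\}.
\end{align*}
Markov's inequality and $(\e/r)^p\le\e/r$ give
\begin{equation}\label{markov}
 R_{\mu,p}(\e,F)\ge R_{\mu,\infty}(r,\e/r,F)\qquad(0<\e<r).
\end{equation}

For a F{\o}lner sequence $\{F_n\}$, put
\begin{align*}
 \underline R_{\mu,p}(\{F_n\},\e)
   &=\liminf_{n\to\infty}\frac{R_{\mu,p}(\e,F_n)}{|F_n|},\\
 \underline R_{\mu,\infty}(\{F_n\},\e,\alpha)
   &=\liminf_{n\to\infty}\frac{R_{\mu,\infty}(\e,\alpha,F_n)}{|F_n|},\\
 \underline R_{\mu,\infty}(\{F_n\},\e)
   &=\lim_{\alpha\to0}\underline R_{\mu,\infty}(\{F_n\},\e,\alpha).
\end{align*}
The last limit exists by monotonicity. The functions $\overline R$ are
defined in the same way with $\limsup_n$. In \cite{CDZ} the functions
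$\underline R_{\mu,\infty}(\{F_n\},\e)$ and
$\overline R_{\mu,\infty}(\{F_n\},\e)$ are identified and written
$R_{\mu,\infty}(\e)$. We prove the variational principle for each of them,
so we do not need this identification.

\section{The $L^1$ variational principle}

The following is Theorem 4.1 of \cite{CDZ}.

\begin{theorem}\label{thm-L1}
Assume \eqref{tame}. Let $\{F_n\}$ be any F{\o}lner sequence, and let $R$
stand for either $\underline R$ or $\overline R$. Then
\begin{align*}
 \umdim(\X,G,d)&=\limsup_{\e\to0}
   \frac{\sup_{\mu\in M(\X,G)}R_{\mu,1}(\{F_n\},\e)}{|\log\e|},\\
 \lmdim(\X,G,d)&=\liminf_{\e\to0}
   \frac{\sup_{\mu\in M(\X,G)}R_{\mu,1}(\{F_n\},\e)}{|\log\e|}.
\end{align*}
\end{theorem}

\subsection{The lower bound for metric mean dimension}
This direction is the usual quantization argument, as in \cite{LT,CDZ}.

\begin{lemma}\label{lem-easy}
For all $\mu\in M(\X,G)$, $1\le p<\infty$, $\e,\alpha>0$ and all F{\o}lner
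sequences $\{F_n\}$,
\[
 \overline R_{\mu,p}(\{F_n\},\e)\le S(\e),\qquad
 \overline R_{\mu,\infty}(\{F_n\},\e,\alpha)\le S(\e).
\]
\end{lemma}

\begin{proof}
Cover $\X$ by $m=\#(\X,d_{F_n},\e)$ open sets $U_i$ of $d_{F_n}$-diameter
less than $\e$, and pick $x_i\in U_i$. Put $Y=(gx_i)_{g\in F_n}$, where $i$
is the first index with $X\in U_i$. Then $d(gX,Y_g)<\e$ for all $g\in F_n$,
so both distortion conditions hold. By Lemma \ref{lem-I}(1),
$I(X;Y)\le\log m$.
\end{proof}

\subsection{The upper bound for metric mean dimension}
The key inequality does not require \eqref{tame}.

\begin{proposition}\label{prop-key}
For every $r>0$ there is $\mu\in M(\X,G)$ such that, for every F{\o}lner
sequence $\{F_n\}$ and every $\alpha>0$,
\[
 \underline R_{\mu,\infty}(\{F_n\},r,\alpha)
 \ge S(5r)-\log2-\alpha\log\#(\X,d,r).
\]
\end{proposition}

Fix $r$, and write $N=\#(\X,d,r)$ and $\err_F=\err^r_F$. For a finite set
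$F\subset G$ and a Borel probability measure $q$ on $\X^F$, define
\[
 \ell_q(x)=-\log\int N^{-\err_F(x,y)}\,dq(y)\qquad(x\in\X).
\]
Clearly $0\le\ell_q\le|F|\log N$. For fixed $y$, the function
$\err_F(\cdot,y)$ is a sum of indicators of closed sets. The integrand is
therefore lower semicontinuous in $x$, and by Fatou's lemma $\ell_q$ is
\emph{upper semicontinuous}. For Borel probability measures $\nu$ on $\X$,
not necessarily invariant, put
\[
 \Phi(\nu,F)=\inf_q\int\ell_q\,d\nu,\qquad \Phi(F)=\sup_\nu\Phi(\nu,F).
\]
Thus $0\le\Phi(F)\le|F|\log N$. (For $F=\emptyset$, the space $\X^F$ is a
point and all these quantities vanish.)

\begin{lemma}\label{lem-Phi}
Let $F\in F(G)$ and let $\nu$ be a Borel probability measure on $\X$.
\begin{enumerate}
\item If $X$ has law $\nu$ and $Y$ takes values in $\X^F$, then
\[
 \Phi(\nu,F)\le I(X;Y)+(\log N)\,\E\err_F(X,Y).
\]
\item $\Phi(F)\ge\log\#(\X,d_F,5r)-|F|\log2$.
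\item For finite sets $E,C\subset G$ and a Borel probability measure $q$ on
$\X^F$,
\[
 \Phi(\nu,E)\le\sum_{h\in C}\int\ell_q(hx)\,d\nu(x)+\Phi(E\setminus FC).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q$ be the law of $Y$. Apply Lemma \ref{lem-I}(2) to
$w(x,y)=\ell_q(x)-(\log N)\err_F(x,y)$, which satisfies
$\int e^{w(x,y)}dq(y)=1$ for every $x$.

(2) Let $Z\subset\X$ be a maximal set whose points are at mutual
$d_F$-distance at least $2r$. The open $d_F$-balls of radius $2r$ about its
points cover $\X$, so $|Z|\ge\#(\X,d_F,5r)$. Cover $\X$ by sets
$W_1,\dots,W_N$ of $d$-diameter less than $r$, and fix $y\in\X^F$. Assign
to $x\in Z$ a word in $\{0,1,\dots,N\}^F$. Its letter at $g$ is $0$ if
$d(gx,y_g)<r$, and otherwise is the least $i$ with $gx\in W_i$. Two points
with the same word are at $d_F$-distance less than $2r$, so they coincide.
The number of nonzero letters is $\err_F(x,y)$. Summing over all words
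gives
\[
 \sum_{x\in Z}N^{-\err_F(x,y)}\le(1+N\cdot N^{-1})^{|F|}=2^{|F|}.
\]
Integrate in $y$ against any $q$ and use Jensen's inequality:
\[
 \frac1{|Z|}\sum_{x\in Z}\ell_q(x)
 \ge-\log\Big(\frac1{|Z|}\sum_{x\in Z}e^{-\ell_q(x)}\Big)
 \ge\log|Z|-|F|\log2.
\]
So the uniform measure on $Z$ gives the claim.

(3) Put $D=E\setminus FC$ and let $q'$ be a probability measure on $\X^D$.
Take independent random variables $Y^h$ ($h\in C$) of law $q$ and $Y'$ of
law $q'$. Define $Y\in\X^E$ as follows. For $g\in D$, put $Y_g=Y'_g$. For
$g\in E\cap FC$, fix one factorization $g=ah$ with $a\in F$, $h\in C$, and
put $Y_g=Y^h_a$. Since $gx=a(hx)$, every $x\in\X$ satisfies
\[
 \err_E(x,Y)\le\sum_{h\in C}\err_F(hx,Y^h)+\err_D(x,Y').
\]
By independence, the law $q''$ of $Y$ satisfies
$\ell_{q''}(x)\le\sum_{h\in C}\ell_q(hx)+\ell_{q'}(x)$. Integrate against
$\nu$, take the infimum over $q'$, and use $\Phi(\nu,D)\le\Phi(D)$.
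\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Apply Lemma \ref{lem-limsup} to $\Phi$ to obtain $s$ and $\{E_n\}$. Choose
probability measures $\nu_n$ with $\Phi(\nu_n,E_n)/|E_n|\to s$. After
passing to a subsequence, the averages
\[
 \mu_n=\frac1{|E_n|}\sum_{h\in E_n}h_*\nu_n
\]
converge in the weak$^*$ topology to a probability measure $\mu$. It is
invariant because $\|g_*\mu_n-\mu_n\|\le|gE_n\triangle E_n|/|E_n|\to0$.

Fix $\eta>0$ and take $M$ from Lemma \ref{lem-limsup}(2). Let $0<t<1$,
let $F\in F(G)$, and let $q$ be a probability measure on $\X^F$. For the
random sets $C_n,D_n$ of Lemma \ref{lem-random}, Lemma \ref{lem-Phi}(3)
gives
\[
 \Phi(\nu_n,E_n)\le\sum_{h\in C_n}\int\ell_q(hx)\,d\nu_n(x)
   +(s+\eta)|D_n|+Mb(D_n).
\]
Each $h\in E_n$ belongs to $C_n$ with the same probability $t/|F|$. Taking
expectations and using Lemma \ref{lem-random}, we get
\[
 \frac{\Phi(\nu_n,E_n)}{|E_n|}\le\frac t{|F|}\int\ell_q\,d\mu_n
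   +(s+\eta)e^{-t}+Mt\,\frac{b(F)}{|F|}+o(1).
\]
Since $\ell_q$ is bounded and upper semicontinuous,
$\limsup_n\int\ell_q\,d\mu_n\le\int\ell_q\,d\mu$. Let $n\to\infty$ and then
take the infimum over $q$:
\begin{equation}\label{onestep}
 s\le t\,\frac{\Phi(\mu,F)}{|F|}+(s+\eta)e^{-t}+Mt\,\frac{b(F)}{|F|}.
\end{equation}

Neither $\mu$ nor $M$ depends on $F$. Let $F$ run through any F{\o}lner
sequence $\{F_n\}$, put $\lambda=\liminf_n\Phi(\mu,F_n)/|F_n|$, and then
let $\eta\to0$. We obtain $s\le t\lambda+e^{-t}s$, that is,
$\lambda\ge s(1-e^{-t})/t$. Letting $t\to0$ gives $\lambda\ge s$.

Finally, Lemma \ref{lem-Phi}(1) gives
$\underline R_{\mu,\infty}(\{F_n\},r,\alpha)\ge\lambda-\alpha\log N$, while
Lemmas \ref{lem-limsup}(2) and \ref{lem-Phi}(2) give
\[
 s\ge\limsup_{n\to\infty}\frac{\Phi(F_n)}{|F_n|}\ge S(5r)-\log2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-L1}]
The argument works for every exponent $1\le p<\infty$, so we give it in
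that generality. Fix $0<\theta<1$. For $0<\e<1$ put $r=\e^\theta>\e$. By
\eqref{tame},
\[
 \frac\e r\log\#(\X,d,r)=r^{(1-\theta)/\theta}\log\#(\X,d,r)\to0
 \qquad(\e\to0).
\]
Hence \eqref{markov}, Proposition \ref{prop-key} with $\alpha=\e/r$, and
Lemma \ref{lem-easy} give, for both choices of $R$,
\begin{equation}\label{sandwich}
 S(5\e^\theta)-\log2-o(1)\le\sup_{\mu\in M(\X,G)}R_{\mu,p}(\{F_n\},\e)
 \le S(\e).
\end{equation}
Divide by $|\log\e|$. The map $\e\mapsto5\e^\theta$ is an increasing
bijection of $(0,\infty)$, and $|\log(5\e^\theta)|/|\log\e|\to\theta$. So
the upper and lower limits of the left side are $\theta\,\umdim(\X,G,d)$
and $\theta\,\lmdim(\X,G,d)$, whether these are finite or not. Let
$\theta\to1$.
\end{proof}

\begin{remark}\label{rem-OW}
The proofs above never use the existence of the limit defining $S(\e)$:
they remain valid if it is read as an upper limit along $\{F_n\}$. In fact
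the same argument proves that the limit exists. Put
$f(F)=\log\#(\X,d_F,\e)$ and $f(\emptyset)=0$. This function is monotone,
subadditive and invariant under right translation. Hence
$f(E)\le|E|\log\#(\X,d,\e)$ and
\[
 f(E)\le|C|f(F)+f(E\setminus FC).
\]
Apply Lemmas \ref{lem-random} and \ref{lem-limsup} to $f$, with this
inequality in place of Lemma \ref{lem-Phi}(3). The result is
\eqref{onestep} with $f(F)$ in place of $\Phi(\mu,F)$. Thus
$\liminf_nf(F_n)/|F_n|\ge s\ge\limsup_nf(F_n)/|F_n|$ for every F{\o}lner
sequence.
\end{remark}

\section{The $L^\infty$ and $L^p$ variational principles}

The two remaining principles are Theorems 5.2 and 5.4 of \cite{CDZ}. In
both statements $\{F_n\}$ is any F{\o}lner sequence, and $R$ stands for
either $\underline R$ or $\overline R$.

\begin{theorem}\label{thm-Linfty}
With no assumption on the covering numbers of $(\X,d)$,
\begin{align*}
 \umdim(\X,G,d)&=\limsup_{\e\to0}
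   \frac{\sup_{\mu\in M(\X,G)}R_{\mu,\infty}(\{F_n\},\e)}{|\log\e|},\\
 \lmdim(\X,G,d)&=\liminf_{\e\to0}
   \frac{\sup_{\mu\in M(\X,G)}R_{\mu,\infty}(\{F_n\},\e)}{|\log\e|}.
\end{align*}
\end{theorem}

\begin{proof}
The measure in Proposition \ref{prop-key} does not depend on $\alpha$. Take
$r=\e$ and let $\alpha\to0$ there and in Lemma \ref{lem-easy}. This gives
\[
 S(5\e)-\log2\le\sup_{\mu\in M(\X,G)}R_{\mu,\infty}(\{F_n\},\e)\le S(\e).
\]
Divide by $|\log\e|$ and take upper and lower limits as $\e\to0$.
\end{proof}

\begin{theorem}\label{thm-Lp}
Assume \eqref{tame}. For every $1\le p<\infty$,
\begin{align*}
 \umdim(\X,G,d)&=\limsup_{\e\to0}
   \frac{\sup_{\mu\in M(\X,G)}R_{\mu,p}(\{F_n\},\e)}{|\log\e|},\\
 \lmdim(\X,G,d)&=\liminf_{\e\to0}
   \frac{\sup_{\mu\in M(\X,G)}R_{\mu,p}(\{F_n\},\e)}{|\log\e|}.
\end{align*}
\end{theorem}

\begin{proof}
The proof of Theorem \ref{thm-L1} established \eqref{sandwich}, and with it
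both formulas, for every such $p$.
\end{proof}

\end{document}
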